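# Simultaneous Decoding Without Tilting: A Short Proof of the Coset Code Inner Bounds for the 3-User Classical-Quantum Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the inner bounds of Gouiaa and Padakandla for the 3-user classical-quantum interference channel (3-CQIC), including the bound that combines coset codes with unstructured codes. Their simultaneous decoder rests on Sen's tilting method, as does the simplified decoder recently given by Wilde. We show that the plain square root measurement suffices. Its error is at most the trace norm of the off-diagonal part of a Gram matrix, and the triangle inequality splits this norm into one term per error pattern. We also draw the codewords so that the transmitted sequences are exactly IID, which removes binning, the likelihood encoder and the covering lemma. The proof needs three elementary norm inequalities and the weak law of large numbers.

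## I. Introduction

Three transmitters (Txs) that cannot cooperate feed classical symbols into a shared medium. Each of three receivers (Rxs) obtains a quantum system, from which it must extract the message of its own Tx. This is the 3-CQIC. Our concern is how to prove inner bounds to its capacity region, and we first recall the known bounds and their proofs.

With two users, the standard strategy is that of Han and Kobayashi [2], in which each Rx decodes part of the interfering message. With three users, a Rx may do better by decoding only the *sum* of two interfering codewords, as Padakandla, Sahebi and Pradhan [3] showed for classical channels. Gouiaa and Padakandla [1] carried this strategy over to the 3-CQIC. Their main results are an inner bound $\alpha_S$ based on coset codes [1, Thm. 2] and its enlargement $\alpha_{US}$ by a layer of unstructured codes [1, Thm. 3].

The difficulty is *simultaneous decoding*. A Rx that decodes several codewords can be wrong about any nonempty subset of them. Each such error pattern has its own natural test, and these tests do not commute. Fawzi et al. [4] handled two codewords and conjectured the result for three. Sen [5] settled the general case by enlarging the output space, tilting the tests into different directions and perturbing the channel. Salek and Winter [6] applied his construction to distributed compression with quantum side information. The proof in [1] adapts it to sums of codewords, and combines it with a likelihood encoder and a covering lemma.

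The simplest earlier treatment of simultaneous decoding that we know is due to Wilde [7]. He tilts the states by attaching auxiliary labels, forms one test from the span of the rejected subspaces, and controls that span through the linear independence of certain label vectors. He then applies Cheng's trace inequality [8] and removes the labels. This would shorten the decoding analysis of [1], but it still merges all the tests into one. Is merging them necessary?

It is not, and our proof rests on two observations.

1. The error of the square root measurement is at most a sum of trace norms, one per error pattern, *before any test is chosen*. Each term can then be bounded with its own test (Lemma 1). No tilting, auxiliary label, span of subspaces or Hayashi–Nagaoka type inequality is needed.
2. Suppose that a coset is drawn with the probability that the desired input distribution assigns to it, and that codewords are drawn from the conditional distribution on that coset. Then every codeword is *exactly* IID. The only thing to check at the encoder is that codewords are rarely repeated (Prop. 2).

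Several ingredients are borrowed. Analyzing the square root measurement through a Gram matrix goes back to [9], [10], and versions for mixed states appear in [11], [12]. Expanding an operator over subsets of users and approximating each term separately is the device of Colomer and Winter [13] and of Cheng, Gao and Berta [14] for decoupling and convex splitting. We apply it to pinchings of a Gram matrix, as the duality between privacy amplification and data compression [15] suggests. Recovering a sum from common parity checks is due to Körner and Marton [16]. Building channel codes from source codes is the approach of [17]–[19], and sampling inputs conditioned on a syndrome is used by Muramatsu and Miyake [19]. The rate regions are those of [1]. Our **contribution** is the proof of Lemma 1 and the short route from it to those regions.

**Organization:** Sec. II fixes notation. Sec. III contains the quantum part of the argument, in two steps: a union bound, and its application to decoding from syndromes. Sec. IV contains the third step, which is a classical random coding argument, and then obtains the inner bounds of [1] by substitution (Thm. 2 and Cor. 1).

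## II. Preliminaries and Problem Statement

Alphabets are finite, Hilbert spaces are finite dimensional and logarithms are binary. We write $[M]=\{1,\dots,M\}$, and $\mathcal F_\upsilon$ is the field of size $\upsilon$, with addition $\oplus$. An underline denotes a triple and boldface denotes a sequence of length $n$. For a tuple $W=(W_d)$ and a set $B$ of indices, $W_B=(W_d:d\in B)$. The trace norm is $\|\cdot\|_1$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$.

A 3-CQIC consists of input alphabets $\mathcal X_j$, cost functions $\kappa_j:\mathcal X_j\to[0,\infty)$, and a state $\rho_{\underline x}$ on $\mathcal H_{Y_1}\otimes\mathcal H_{Y_2}\otimes\mathcal H_{Y_3}$ for each input triple $\underline x$. Input sequences produce the tensor product of the corresponding states.

**Definition 1.** A *code* of block length $n$ has, for each $j\in[3]$, input sequences $\mathbf x_j(m)$ and a POVM $\{\mu_{j,m}\}$ on $\mathcal H_{Y_j}^{\otimes n}$, both indexed by $m\in[M_j]$. Its error probability is
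$$
P_e=1-\frac1{M_1M_2M_3}\sum_{\underline m}\operatorname{tr}\big\{(\mu_{1,m_1}\otimes\mu_{2,m_2}\otimes\mu_{3,m_3})\,\rho_{\mathbf x_1(m_1)\mathbf x_2(m_2)\mathbf x_3(m_3)}\big\}.
$$
Its $j$-th cost $\bar\kappa_j$ is the average of $\kappa_j$ over all letters of all the sequences $\mathbf x_j(m)$.

**Definition 2.** A vector $(\underline R,\underline\tau)\in[0,\infty)^6$ is *achievable* if some sequence of codes has $P_e\to0$, $\frac1n\log M_j\to R_j$ and $\lim\bar\kappa_j\le\tau_j$ for all $j$. The set of achievable vectors is denoted $\mathscr C$.

The set $\mathscr C$ is closed and convex by the usual diagonal and time-sharing arguments. We use the following standard inequalities, whose proofs are recalled in Appendix A.

**Fact 1.**

(a) $\|XY\|_1\le\|X\|_2\|Y\|_2$.

(b) If the orthogonal projectors $\Pi_u$ sum to $I$, then $\|\sum_u\Pi_uX\Pi_u\|_1\le\|X\|_1$ for every $X$.

(c) (Powers–Størmer [20]) If $X,Y\ge0$, then $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$.

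## III. Simultaneous Decoding via the Plain Square Root Measurement

In this section $\mathcal D$ is a finite index set, and $w=(w_d:d\in\mathcal D)$ ranges over a product of finite sets. The *error pattern* of a pair of tuples is $\Delta(w,w')=\{d:w_d\ne w'_d\}$.

### A. Step I: A Union Bound over Error Patterns

Let $\omega_w\ge0$ be operators with $\sum_w\operatorname{tr}\omega_w=1$, so that they include the prior probabilities. Put $\bar\omega=\sum_w\omega_w$. The square root measurement is $\mu_w=\bar\omega^{-1/2}\omega_w\bar\omega^{-1/2}$, with inverses taken on the support. To complete the POVM, add the projector onto $\ker\bar\omega$ to any one element. This changes no probability.

**Lemma 1.** *For every nonempty $B\subseteq\mathcal D$ and every $w$, let $\Theta^B_w$ be an arbitrary operator. Put*
$$
\varepsilon_B=\sum_w\big\|(I-\Theta_w^B)\sqrt{\omega_w}\big\|_2^2,\qquad
\eta_B=\sum_{w,w':\,\Delta(w,w')=B}\big\|(\Theta_w^B)^\dagger\sqrt{\omega_{w'}}\big\|_2^2 .
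$$
*Then*
$$
1-\sum_w\operatorname{tr}(\mu_w\omega_w)\le\sum_{B\neq\emptyset}\Big(2^{|B|}\sqrt{\varepsilon_B}+\sqrt{\eta_B}\Big).
$$

*Proof.* Let $\Phi=\sum_w\langle w|\otimes\sqrt{\omega_w}$. The Gram matrix $G=\Phi^\dagger\Phi$ has blocks $G_{ww'}=\sqrt{\omega_w}\sqrt{\omega_{w'}}$. For a block matrix $X$, let $X^{[B]}$ be obtained by keeping the blocks with $\Delta(w,w')=B$ and setting the others to zero. Thus $D=G^{[\emptyset]}$ is block diagonal with blocks $\omega_w$, and
$$\|\Phi\|_2=\|\sqrt G\|_2=\|\sqrt D\|_2=1 .$$

**Splitting the error:** Since $\Phi\Phi^\dagger=\bar\omega$, we have $\sqrt G=\Phi^\dagger\bar\omega^{-1/2}\Phi$, and so $\operatorname{tr}(\mu_w\omega_w)=\|(\sqrt G)_{ww}\|_2^2$. By Fact 1(c) and the triangle inequality,
$$
1-\sum_w\operatorname{tr}(\mu_w\omega_w)=\sum_{w\ne w'}\|(\sqrt G)_{ww'}\|_2^2\le\|\sqrt G-\sqrt D\|_2^2\le\|G-D\|_1\le\sum_{B\ne\emptyset}\|G^{[B]}\|_1. \tag{1}
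$$

**Selecting a pattern:** Let $\mathcal P_d$ set to zero the blocks with $w_d\ne w_d'$. The map $X\mapsto X^{[B]}$ equals $\prod_{d\in B}(\mathrm{id}-\mathcal P_d)\prod_{d\notin B}\mathcal P_d$. Fact 1(b) applies to each $\mathcal P_d$, so
$$
\|X^{[B]}\|_1\le2^{|B|}\|X\|_1 . \tag{2}
$$

**Bounding one term:** Fix $B$ and let $\Psi=\sum_w\langle w|\otimes\Theta_w^B\sqrt{\omega_w}$, so that $\|\Phi-\Psi\|_2^2=\varepsilon_B$. Write
$$G=(\Phi-\Psi)^\dagger\Phi+\Psi^\dagger\Phi .$$
The second summand equals $\sqrt D\,N$, where $N_{ww'}=(\Theta_w^B)^\dagger\sqrt{\omega_{w'}}$. As $\sqrt D$ is block diagonal, $(\sqrt D N)^{[B]}=\sqrt D\,N^{[B]}$. Also $\|N^{[B]}\|_2^2=\eta_B$. By (2) and Fact 1(a),
$$
\|G^{[B]}\|_1\le2^{|B|}\|\Phi-\Psi\|_2\|\Phi\|_2+\|\sqrt D\|_2\|N^{[B]}\|_2=2^{|B|}\sqrt{\varepsilon_B}+\sqrt{\eta_B}.
$$
Substituting into (1) proves the lemma. ∎

**Remark 1.** When the $\Theta_w^B$ are projectors, $\varepsilon_B$ is the probability that the test for pattern $B$ rejects the true tuple, and $\eta_B$ is the sum of its false acceptance probabilities. Lemma 1 therefore plays the role of the deterministic packing bound of [7]. The tests appear only after (1) has separated the patterns, so tests for different patterns never have to be combined.

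### B. Step II: Decoding Correlated Sequences from Their Syndromes

Let $\omega^{WY}=\sum_w|w\rangle\langle w|\otimes\omega_w$ be a state. For a tuple of sequences $\mathbf w=(\mathbf w_d:d\in\mathcal D)$ with letters $w(1),\dots,w(n)$, write $\omega_{\mathbf w}=\bigotimes_t\omega_{w(t)}$. The next statement is known [6], [7]. We derive it from Lemma 1.

**Lemma 2.** *Suppose that $\sum_{d\in B}r_d>H(W_B|W_{B^c},Y)$ for every nonempty $B\subseteq\mathcal D$. For each $n$, let $f_d$, $d\in\mathcal D$, be independent random maps into finite sets such that*
$$\Pr\{f_d(\mathbf w_d)=f_d(\mathbf w_d')\}\le2^{-nr_d}\quad\text{whenever }\mathbf w_d\ne\mathbf w'_d .$$
*Put $f(\mathbf w)=(f_d(\mathbf w_d):d\in\mathcal D)$. Then there are POVMs $\{\mu^{f,s}_{\mathbf w}\}_{\mathbf w}$, one for each realization of $f$ and each value $s$, such that as $n\to\infty$*
$$
\mathbb E\sum_{\mathbf w}\operatorname{tr}\big\{(I-\mu_{\mathbf w}^{f,f(\mathbf w)})\,\omega_{\mathbf w}\big\}\to0 . \tag{3}
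$$

*Proof.* Let $\{\mu_{\mathbf w}\}$ be the square root measurement of the operators $|f(\mathbf w)\rangle\langle f(\mathbf w)|\otimes\omega_{\mathbf w}$, and put $\mu^{f,s}_{\mathbf w}=\langle s|\mu_{\mathbf w}|s\rangle$. The sum in (3) is the error probability of this measurement. By Lemma 1 and Jensen's inequality, it suffices to find, for each nonempty $B$, tests with $\mathbb E\varepsilon_B\to0$ and $\mathbb E\eta_B\to0$.

Fix $B$, write $r=\sum_{d\in B}r_d$, and choose $\delta>0$ with $2\delta<r-H(W_B|W_{B^c},Y)$. Put $\omega_{\mathbf w_{B^c}}=\sum_{\mathbf w_B}\omega_{\mathbf w}$ and define two spectral projectors:

- $P_{\mathbf w}$ selects the eigenvalues of $\omega_{\mathbf w}$ that are at least $2^{-n(H(W,Y)+\delta)}$.
- $Q_{\mathbf w}$ selects the eigenvalues of $\omega_{\mathbf w_{B^c}}$ that are at most $2^{-n(H(W_{B^c},Y)-\delta)}$. It depends only on $\mathbf w_{B^c}$.

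Take $\Theta^B_{\mathbf w}=|f(\mathbf w)\rangle\langle f(\mathbf w)|\otimes Q_{\mathbf w}P_{\mathbf w}$. The two summands of $I-QP=(I-Q)+Q(I-P)$ have orthogonal ranges. Hence, for every $f$,
$$
\varepsilon_B\le\sum_{\mathbf w}\operatorname{tr}\{(I-Q_{\mathbf w})\omega_{\mathbf w}\}+\sum_{\mathbf w}\operatorname{tr}\{(I-P_{\mathbf w})\omega_{\mathbf w}\}.
$$
The first sum is the total weight of the eigenvalues of $(\omega^{W_{B^c}Y})^{\otimes n}$ above $2^{-n(H(W_{B^c},Y)-\delta)}$. The second is the total weight of the eigenvalues of $(\omega^{WY})^{\otimes n}$ below $2^{-n(H(W,Y)+\delta)}$. Both tend to zero by the weak law of large numbers.

If $\Delta(\mathbf w,\mathbf w')=B$, then $f(\mathbf w)=f(\mathbf w')$ with probability at most $2^{-nr}$. Therefore
$$
\begin{aligned}
\mathbb E\eta_B&\le2^{-nr}\sum_{\Delta(\mathbf w,\mathbf w')=B}\operatorname{tr}\{P_{\mathbf w}Q_{\mathbf w}\,\omega_{\mathbf w'}Q_{\mathbf w}\}
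\le2^{-nr}\sum_{\mathbf w}\operatorname{tr}\{P_{\mathbf w}Q_{\mathbf w}\,\omega_{\mathbf w_{B^c}}Q_{\mathbf w}\}\\
&\le2^{-nr}\,2^{-n(H(W_{B^c},Y)-\delta)}\sum_{\mathbf w}\operatorname{tr}P_{\mathbf w}
\le2^{-n(r-H(W_B|W_{B^c},Y)-2\delta)}\to0 .
\end{aligned}
$$
The second inequality extends a sum of nonnegative terms to all $\mathbf w'$ with $\mathbf w'_{B^c}=\mathbf w_{B^c}$. The last uses $\sum_{\mathbf w}\operatorname{tr}P_{\mathbf w}\le2^{n(H(W,Y)+\delta)}$, which holds because the selected eigenvalues sum to at most one. ∎

## IV. A Syndrome-Based Coset Code Strategy for the 3-CQIC

### A. Step III: From Syndrome Decoding to Channel Codes

We treat all parts of a codeword alike. Parts whose sum is to be decoded will share parity checks, and we record this by giving them the same colour.

**Definition 3.** A *configuration* consists of the following.

1. Disjoint finite index sets $\mathcal A_1,\mathcal A_2,\mathcal A_3$, and a random variable $Z_a$ for each index $a$. The three tuples $Z_{\mathcal A_j}$ are independent with PMFs $p_j$, and $X_j=\phi_j(Z_{\mathcal A_j})$ for given maps $\phi_j$.
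2. A colouring of the indices, such that all variables of one colour take values in the same finite field.
3. For each Rx $j$, a collection $\mathcal D_j$ of nonempty single-coloured sets of indices, no two of the same colour. It must contain $\{a\}$ for every $a\in\mathcal A_j$.

Rx $j$ will decode the sums $W_d=\bigoplus_{a\in d}Z_a$, $d\in\mathcal D_j$. Entropies are evaluated in the state
$$\sum_z\Big(\prod_jp_j(z_{\mathcal A_j})\Big)|z\rangle\langle z|\otimes\rho_{\phi_1(z_{\mathcal A_1})\phi_2(z_{\mathcal A_2})\phi_3(z_{\mathcal A_3})}.$$

A variable with an arbitrary finite alphabet fits this definition. We give it a colour of its own and embed its alphabet in a large enough field, which changes no entropy.

**Theorem 1.** *Fix a configuration and real numbers $r_a$, and put $r_d=\min_{a\in d}r_a$. A vector $(\underline R,\underline\tau)\in[0,\infty)^6$ is achievable if, for every $j$, we have $\mathbb E\kappa_j(X_j)\le\tau_j$,*
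$$
\sum_{d\in B}r_d\ \ge\ H(W_B|W_{\mathcal D_j\setminus B},Y_j)\quad\text{for all }B\subseteq\mathcal D_j, \tag{4}
$$
$$
R_j+\sum_{a\in\mathcal A_j}r_a\ \le\ H(Z_{\mathcal A_j}). \tag{5}
$$

***Discussion of the bounds:*** The number $r_a$ is the rate of the parity checks imposed on part $a$. A sum inherits the checks common to its summands, which have rate $r_d$. Bound (4) says that these checks suffice for Lemma 2. Bound (5) says that they leave Tx $j$ enough entropy to carry its message.

*Proof.* The conditional entropy of a classical variable is nonnegative, so (4) with $B=\{\{a\}\}$ gives $r_a\ge0$. Fix $\delta>0$, let $q_a$ be the size of the field of $Z_a$, and set
$$
\ell_a=\Big\lceil\frac{n(r_a+\delta)}{\log q_a}\Big\rceil,\qquad\ell_d=\min_{a\in d}\ell_a,\qquad M_j=\big\lceil2^{n(R_j-(|\mathcal A_j|+2)\delta)}\big\rceil .
$$

**Code structure:** Independently for each colour, draw a list of independent uniform row vectors of length $n$ over its field. Let $\Gamma_a$ be the matrix formed by the first $\ell_a$ rows of the list for the colour of $a$. Define $\Gamma_d$ likewise, with $\ell_d$ rows. The *syndrome* of $\mathbf z=(\mathbf z_a:a\in\mathcal A_j)$ is
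$$g_j(\mathbf z)=(\Gamma_a\mathbf z_a:a\in\mathcal A_j).$$
Let $\pi_j$ be the PMF of $g_j(\mathbf z)$ when $\mathbf z\sim p_j^n$ and the matrices are held fixed.

Given the matrices, do the following independently for each $j$. Draw one syndrome $\sigma_j\sim\pi_j$. Then draw codewords $\mathbf Z_j(m)$, $m\in[M_j]$, independently from $p_j^n$ conditioned on the coset $\{\mathbf z:g_j(\mathbf z)=\sigma_j\}$. The matrices, syndromes and codewords are all part of the code.

Drawing $\sigma_j$ and then one codeword is the same as drawing a codeword from $p_j^n$ and computing its syndrome. Thus, for every message triple and conditionally on the matrices,
$$
(\mathbf Z_1(m_1),\mathbf Z_2(m_2),\mathbf Z_3(m_3))\sim p_1^n\times p_2^n\times p_3^n,\qquad\sigma_j=g_j(\mathbf Z_j(m_j)). \tag{6}
$$

**Encoding:** To send $m_j$, Tx $j$ applies $\phi_j$ letter by letter to $\mathbf Z_j(m_j)$.

**Decoding POVM:** Let $\mathbf W=(\mathbf W_d:d\in\mathcal D_j)$ be the tuple of sums formed from the transmitted codewords, and let $f_d(\mathbf w_d)=\Gamma_d\mathbf w_d$. By linearity, $\Gamma_d\mathbf W_d$ is the sum over $a\in d$ of the first $\ell_d$ entries of the syndrome of part $a$. Hence $s=f(\mathbf W)$ is determined by $\sigma_1,\sigma_2,\sigma_3$, and Rx $j$ knows it whatever messages are sent.

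Rx $j$ applies the POVM $\{\mu_{\mathbf w}^{f,s}\}$ constructed in Lemma 2 for the joint state of $(W_{\mathcal D_j},Y_j)$. Since $\mathcal D_j$ contains the singletons of $\mathcal A_j$, the outcome includes an estimate of $\mathbf Z_j(m_j)$. Rx $j$ outputs the first message with that codeword, or the message $1$ if there is none.

**Error analysis:** Fix a message triple. Probabilities below are taken over both the code and the measurement outcomes, and by symmetry they do not depend on the triple. Let $t_{j,1}$ be the probability that the outcome of Rx $j$ differs from $\mathbf W$. Let $t_{j,2}$ be the probability that $\mathbf Z_j(m)=\mathbf Z_j(m_j)$ for some $m\ne m_j$. The Rxs measure different systems, so the ordinary union bound gives
$$\mathbb EP_e\le\sum_j(t_{j,1}+t_{j,2}).$$

**Proposition 1.** *If (4) holds, then $t_{j,1}\to0$.*

*Proof.* The POVM depends on the code only through $f$ and $s=f(\mathbf W)$. By (6), conditionally on the matrices, the joint state of $\mathbf W$ and the output of Rx $j$ is the $n$-th tensor power of the state of $(W_{\mathcal D_j},Y_j)$. So $t_{j,1}$ equals the expectation in (3).

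The matrices $\Gamma_d$, $d\in\mathcal D_j$, are independent because their colours differ. If $q$ is the size of its field, $\Gamma_d$ annihilates a given nonzero vector with probability $q^{-\ell_d}\le2^{-n(r_d+\delta)}$. By (4), Lemma 2 applies with the rates $r_d+\delta$. ∎

**Proposition 2.** *If (5) holds, then $t_{j,2}\to0$.*

*Proof.* Put $\theta=2^{-n(H(Z_{\mathcal A_j})-\delta)}$. By (6) and the weak law, $p_j^n(\mathbf Z_j(m_j))\le\theta$ with probability $1-o(1)$. Given the matrices, $\sigma_j$ and such a value of $\mathbf Z_j(m_j)$, each other codeword takes this value with probability at most $\theta/\pi_j(\sigma_j)$.

Given the matrices, the expectation of $1/\pi_j(\sigma_j)$ is the size of the support of $\pi_j$, which is at most $\prod_{a\in\mathcal A_j}q_a^{\ell_a}$. Using $q_a^{\ell_a}\le q_a2^{n(r_a+\delta)}$ and (5), we obtain
$$
t_{j,2}\le o(1)+(M_j-1)\,\theta\prod_{a\in\mathcal A_j}q_a^{\ell_a}\le o(1)+2^{-n\delta}\prod_{a\in\mathcal A_j}q_a\to0 .\qquad∎
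$$

Finally, each codeword has law $p_j^n$ and $\kappa_j$ is bounded. The triangle inequality and the weak law therefore give $\mathbb E|\bar\kappa_j-\mathbb E\kappa_j(X_j)|\to0$. Thus
$$P_e+\sum_j|\bar\kappa_j-\mathbb E\kappa_j(X_j)|$$
has expectation tending to zero. For each $n$, choose a code for which it is at most its expectation. These codes meet the cost constraints and achieve the rates $\max\{0,R_j-(|\mathcal A_j|+2)\delta\}$. Since $\mathscr C$ is closed, letting $\delta\downarrow0$ proves Thm. 1. ∎

### B. Recovering $\alpha_S$ and $\alpha_{US}$

From here on $\{i,j,k\}=[3]$, and a rate parameter subscripted by a set denotes the sum over that set.

**Theorem 2** (Gouiaa and Padakandla [1, Thms. 2 and 3]). *Let $\alpha_{US}$ be the set of $(\underline R,\underline\tau)\in[0,\infty)^6$ for which there exist*

- *finite sets $\mathcal V_{ji}$ and finite fields $\mathcal U_{ji}=\mathcal F_{\upsilon_i}$, for $j\neq i$,*
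- *a PMF $\prod_{j=1}^3p_{V_{ji}V_{jk}U_{ji}U_{jk}X_j}$ with $\mathbb E\kappa_j(X_j)\le\tau_j$,*
- *nonnegative numbers $\beta_{ji},\nu_{ji},S_{ji},T_{ji},K_j,L_j$ with $R_j=\nu_{ji}+\nu_{jk}+T_{ji}+T_{jk}+L_j$,*

*such that the bounds below hold for all $j$, all $A,C\subseteq\{ji,jk\}$ and both $l\in\{i,k\}$. Write*
$$
U_j^\oplus=U_{ij}\oplus U_{kj},\qquad h=\sum_{a\in A}\log|\mathcal U_a|+\sum_{c\in C}H(V_c),\qquad\lambda=S_A+T_A+\beta_C+\nu_C .
$$
*The source coding bounds are*
$$
\begin{aligned}
S_A+\beta_C&\ge h-H(U_A,V_C),\\
S_A+\beta_C+K_j&\ge h+H(X_j)-H(U_A,V_C,X_j),
\end{aligned}\tag{7}
$$
*and the channel coding bounds, with complements taken in $\{ji,jk\}$, are*
$$
\begin{aligned}
\lambda&\le h-H(U_A,V_C\,|\,U_{A^c},V_{C^c},U_j^\oplus,X_j,Y_j),\\
\lambda+S_{lj}+T_{lj}&\le h+\log\upsilon_j-H(U_A,V_C,U_j^\oplus\,|\,U_{A^c},V_{C^c},X_j,Y_j),\\
\lambda+K_j+L_j&\le h+H(X_j)-H(U_A,V_C,X_j\,|\,U_{A^c},V_{C^c},U_j^\oplus,Y_j),\\
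\lambda+K_j+L_j+S_{lj}+T_{lj}&\le h+\log\upsilon_j+H(X_j)-H(U_A,V_C,X_j,U_j^\oplus\,|\,U_{A^c},V_{C^c},Y_j).
\end{aligned}\tag{8}
$$
*Entropies refer to the state induced by the PMF and the channel. Then the closed convex hull of $\alpha_{US}$ is contained in $\mathscr C$. In particular, $\alpha_S\subseteq\mathscr C$.*

*Proof.* Give Tx $j$ the five variables $V_{ji},V_{jk},U_{ji},U_{jk},X_j$, and let $\phi_j$ select the last. Give $U_{ij}$ and $U_{kj}$ the colour $j$, and give each $V$ and each $X$ a colour of its own. Let Rx $j$ decode its own five variables and $U_j^\oplus$. The variables $U_{ji},U_{jk},U_j^\oplus$ have colours $i,k,j$, so all six colours differ and this is a configuration. Set
$$
r(U_a)=\log|\mathcal U_a|-S_a-T_a,\qquad r(V_c)=H(V_c)-\beta_c-\nu_c,\qquad r(X_j)=H(X_j)-K_j-L_j .
$$

A subset $B$ of the six decoded variables is specified by $A$, by $C$, and by which of $U_j^\oplus$ and $X_j$ it contains. The four lines of (8) are (4) in the cases where it contains neither, only $U_j^\oplus$, only $X_j$, and both. The two choices of $l$ account for $r(U_j^\oplus)=\min\{r(U_{ij}),r(U_{kj})\}$.

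Now take $A=C=\{ji,jk\}$. The left side of (5) equals $h+H(X_j)-S_A-\beta_C-K_j$, so (5) is the second line of (7). Thm. 1 gives $\alpha_{US}\subseteq\mathscr C$, and $\mathscr C$ is closed and convex.

The region $\alpha_S$ of [1, Thm. 2] is the closed convex hull of vectors that satisfy (7) and (8) with constant $V$'s and $\beta=\nu=0$. The parameter called $S_a$ there is $S_a+T_a$ here. ∎

**Remark 2.** The bounds in [1] are strict, and allowing equality can only enlarge the regions. The product form of the PMF is explicit in [1, Thm. 2]. It is not repeated in [1, Thm. 3], but it is necessary there too. To see this, let each Rx observe only the input of another user, without noise, so that no positive rate is achievable. Let $X_1=X_2=X_3$ consist of five uniform bits, four of which serve as the auxiliary variables. Then $K_j=4$, with all other parameters equal to $1/4$, satisfies every nontrivial bound strictly.

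**Remark 3.** Only one of the source coding bounds (7) was used for each Tx, so the others may be dropped. Also, (8) follows [1, Thm. 3] in having Rx $j$ decode only its own $V$ variables. To have it decode $V_{ij}$, $V_{kj}$ or public parts as well, in the manner of [2], add the corresponding singletons to $\mathcal D_j$ and apply Thm. 1.

### C. Decoding a Sum at One Receiver Only

The same theorem yields the explicit region that [1] uses in its examples.

**Corollary 1.** *Let $U_2,U_3$ take values in one finite field, and put $U=U_2\oplus U_3$. Take a PMF $p_{X_1}p_{U_2X_2}p_{U_3X_3}$ with $\mathbb E\kappa_j(X_j)\le\tau_j$ for all $j$. For $j=2,3$, put $c_j=H(U_j)+I(X_j;Y_j|U_j)$. Then $(\underline R,\underline\tau)\in[0,\infty)^6$ is achievable if, for $j=2,3$,*
$$
\begin{aligned}
R_1&\le I(X_1;U,Y_1),\\
R_j&\le c_j-H(U|X_1,Y_1),\\
R_1+R_j&\le c_j+I(X_1;U,Y_1)-H(U|Y_1),\\
R_j&\le I(U_j,X_j;Y_j).
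\end{aligned}
$$

*Proof.* See Appendix B. ∎

Since $U$ and $X_1$ are independent, $H(U|X_1,Y_1)=H(U)-I(U;Y_1|X_1)$. The hypotheses of [1, Thm. 1] therefore imply these four bounds, and that theorem follows as well.

## Appendix A: Proof of Fact 1

(a) The polar decomposition gives a partial isometry $V$ with $\|XY\|_1=\operatorname{tr}(V^\dagger XY)$. Apply the Cauchy–Schwarz inequality and $\|V^\dagger X\|_2\le\|X\|_2$.

(b) If there are $m$ projectors, let $V=\sum_{u=1}^me^{2\pi\mathrm iu/m}\Pi_u$. Then $V$ is unitary and $\sum_u\Pi_uX\Pi_u=\frac1m\sum_{t=1}^mV^tXV^{-t}$. Apply the triangle inequality.

(c) Put $E=\sqrt X-\sqrt Y$ and $F=\sqrt X+\sqrt Y$. Then $X-Y=\frac12(EF+FE)$ and $F\ge\pm E$. In an orthonormal eigenbasis $\{|e\rangle\}$ of $E$, with eigenvalues $\lambda_e$,
$$
\|X-Y\|_1\ge\sum_e|\langle e|(X-Y)|e\rangle|=\sum_e|\lambda_e|\,\langle e|F|e\rangle\ge\sum_e\lambda_e^2=\|E\|_2^2 .\qquad∎
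$$

## Appendix B: Proof of Corollary 1

Give Tx 1 the variable $X_1$, and give Tx $j$ the pair $(U_j,X_j)$ for $j=2,3$. Only $U_2$ and $U_3$ share a colour. Rx 1 decodes $(X_1,U)$ and Rx $j$ decodes $(U_j,X_j)$. Set
$$
r(X_1)=H(X_1)-R_1,\qquad r(X_j)=H(X_j|U_j,Y_j),\qquad r(U_j)=c_j-R_j .
$$
Then (5) holds with equality for all three Txs.

At Rx 1, condition (4) requires, for $j=2,3$,
$$
r(X_1)\ge H(X_1|U,Y_1),\qquad r(U_j)\ge H(U|X_1,Y_1),\qquad r(X_1)+r(U_j)\ge H(X_1,U|Y_1).
$$
These are the first three hypotheses.

At Rx $j$, the condition for $X_j$ alone holds with equality. The fourth hypothesis gives $r(U_j)+r(X_j)\ge H(U_j,X_j|Y_j)$. Subtracting $r(X_j)$ gives the remaining condition,
$$r(U_j)\ge H(U_j|Y_j)\ge H(U_j|X_j,Y_j).$$
Hence Thm. 1 applies. ∎
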